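# Killing fields of constant length beyond symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestovskii and Nikonorov proved that on a symmetric space the flow of a Killing field of constant length consists of Clifford–Wolf translations. We prove that on a simply connected naturally reductive space such a field $X$ has a transitive centralizer if and only if $\operatorname{Ric}(X,X)$ is constant. Their theorem therefore extends to all such spaces with parallel Ricci tensor. We also extend it to all simply connected normal homogeneous spaces. The proof rests on an explicit description of all Killing fields of constant length on compact homogeneous Riemannian manifolds. Finally, we answer the three questions of Berestovskii and Nikonorov in the negative, using nonnegatively curved naturally reductive metrics on $S^3\times S^3$.

## 1. Introduction

A *Clifford–Wolf (CW) translation* is an isometry that moves all points the same distance. If the centralizer of a Killing field $X\ne0$ in the isometry group is transitive, then the flow of $X$ consists of CW translations. In particular the flow is a free action of $\mathbb R$ or of a circle.

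### Previous results

Berestovskii and Nikonorov [BN] proved that every Killing field of constant length on a symmetric space has a transitive centralizer, and hence a CW flow. They asked three questions about a unit Killing field $X$ on a manifold $M$.

1. Suppose $M$ is compact, simply connected and homogeneous (and nonnegatively curved), and all orbits of $X$ are closed. Do they have the same length?
2. On such a manifold, if one orbit is closed, are all orbits closed?
3. If $X$ generates a free circle action, does this action consist of CW translations?

The strongest later results known to me are the following.

* Xu and Wolf [XW] classified the fields $X\in\mathfrak g$ of constant length on normal homogeneous spaces $G/H$ with $G$ compact and simple.
* Wolf, Podestà and Xu [WPX, §7] proved transitivity of the centralizer for normal metrics with $G$ semisimple, provided $H$ projects onto no simple factor of $G$. They left the remaining case open.
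* For arbitrary compact homogeneous metrics, Nikonorov [Ni] reduced the problem to one simple ideal and restricted the possible adjoint orbits of $X$. This restriction does not determine the metrics.
* Xu and Nikonorov [XN] described the bounded Killing fields in the noncompact case.

For finite groups of CW translations the centralizer need not be transitive [XD], even for normal metrics [YZ].

### New results

**Theorem 1.** *Let $M$ be a simply connected naturally reductive Riemannian manifold, compact or not, and let $X$ be any Killing field of constant length on $M$. The following are equivalent:*

1. *$\operatorname{Ric}(X,X)$ is constant;*
2. *the centralizer of $X$ in $\operatorname{Isom}(M)$ is transitive.*

*Both hold for every such $X$ if $M$ has parallel Ricci tensor, or if $M$ is normal homogeneous.*

**Corollary.** *Let $M$ be simply connected, and either normal homogeneous or naturally reductive with parallel Ricci tensor. Write $M=\mathbb R^k\times M'$, where $M'$ has no Euclidean factor. Let $N$ be a quotient manifold of $M$ whose deck group centralizes $\mathbb R^k\times\operatorname{Isom}_0(M')$. Then the flow of every nonzero Killing field of constant length on $N$ consists of CW translations, and is a free action of $\mathbb R$ or of a circle.*

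Indeed, the Euclidean component of the lifted field is parallel. So the transitive centralizer can be taken inside $\mathbb R^k\times\operatorname{Isom}_0(M')$, and it descends to $N$. Every symmetric space is such an $N$ [W, 8.3.11–12], so the corollary contains the Clifford–Wolf theorem of [BN].

To state the second theorem, let $M=G/H$ be any homogeneous Riemannian manifold, with $G$ connected and effective, and let $o$ be the base point. Put $Q(Y,Y')=\langle Y(o),Y'(o)\rangle$ and $Q(Y)=Q(Y,Y)$ for $Y,Y'\in\mathfrak g$. Then $X\in\mathfrak g$ has constant length exactly when $Q$ is constant on $\operatorname{Ad}(G)X$.

By [XN, Theorem 1.2], a field $X\in\mathfrak g$ of bounded length has the form
$$X=X_0+X_1+\dots+X_r,\qquad \mathfrak g=\mathfrak g_0\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_r .\tag{1}$$
Here the summands are ideals, each $\mathfrak s_i$ is compact and simple, $0\neq X_i\in\mathfrak s_i$, and $X_0\in\mathfrak g_0$ lies in an abelian ideal of $\mathfrak g$. Let $O_i=\operatorname{Ad}(G)X_i$.

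For a nonzero adjoint orbit $O$ in a compact simple algebra $\mathfrak s$, define a space $E(O)$ of polynomials on $\mathfrak s$ as follows. The cases are understood up to automorphisms of $\mathfrak s$.

* **(a)** Either $\mathfrak s=\mathfrak{su}(n)$ and the matrices in $O$ have two eigenvalues, both of multiplicity $\ge2$; or $\mathfrak s$ is $\mathfrak{so}(n)$ ($n\ge10$ even) or $\mathfrak{sp}(n)$ ($n\ge2$), and $Y^2$ is scalar on $O$. Let $P(Y)=0$ be the monic quadratic equation satisfied on $O$. Then $E(O)$ consists of the polynomials $\operatorname{Re}\operatorname{tr}(AP(Y))$, with $A$ self-adjoint over $\mathbb C$, $\mathbb R$ or $\mathbb H$ respectively.
* **(b)** $\mathfrak s=\mathfrak{so}(n)=\Lambda^2\mathbb R^n$, $n\ge7$, and $O$ consists of matrices of rank two. Then $E(O)$ consists of the polynomials $\omega(Y\wedge Y)$, with $\omega$ a 4-form.
* **(c)** $\mathfrak s=\mathfrak{su}(n)$ and $O=\{i\alpha(vv^*-\frac1nI):|v|=1\}$. Then $E(O)$ consists of the polynomials $\operatorname{tr}(S(\hat Y\otimes\hat Y))$. Here $\hat Y=\frac1{i\alpha}Y+\frac1nI$, and $S$ is a Hermitian operator on $\mathbb C^n\otimes\mathbb C^n$ that vanishes on symmetric tensors.
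* In all other cases $E(O)=0$.

**Theorem 2.** *The field (1) has constant length if and only if the following hold.*

1. *$X_0$ has constant length, and $Q(\operatorname{Ad}(g)X_0-X_0,\mathfrak s_i)=0$ for all $g\in G$ and $i\ge1$.*
2. *$Q(\mathfrak s_i,\mathfrak s_j)=0$ for $i\neq j$.*
3. *For each $i$, the polynomial $Y\mapsto Q(X_0+Y)$ on $\mathfrak s_i$ lies in $\mathbb R+\mathbb R|Y|^2+E(O_i)$, where $|\cdot|$ is an invariant norm.*

If $G$ is compact, then $X_0$ is central and condition 1 is automatic. The theorem then lists all metrics for which a given $X$ has constant length. For compact $G$, condition 2 is due to [Ni]. The new part is condition 3.

The last theorem shows that the Ricci condition in Theorem 1 cannot be dropped, even arbitrarily near a symmetric metric.

**Theorem 3.** *Questions 1–3 all have negative answers. In each case there is a counterexample on $S^3\times S^3$ with a left-invariant, naturally reductive metric of nonnegative sectional curvature. For Questions 1 and 2 the metric can be arbitrarily close to the product of unit spheres.*

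## 2. Quadrics containing an adjoint orbit

Let $O\ne0$ be an adjoint orbit in a compact simple algebra $\mathfrak s$. Let $I(O)$ be the space of real polynomials of degree $\le2$ that are constant on $O$. The orbit has barycentre $0$ and affinely spans $\mathfrak s$. Hence an element of $I(O)$ is determined, up to a constant, by its quadratic part.

**Proposition 4.** $I(O)=\mathbb R+\mathbb R|Y|^2+E(O)$.

*Proof.* The elements of $E(O)$ vanish on $O$. Conversely, let $f\in I(O)$ and $X\in O$.

After adding a large multiple of $1+|Y|^2$, we can homogenize $f$ to an inner product on $\mathbb R\oplus\mathfrak s$. This gives a left-invariant metric on a compact group for which $(1,X)$ has constant length. By [Ni, Theorem 2], either every element of $\mathfrak s$ has constant length, or $O$ is one of the Hermitian symmetric orbits (a)–(c). In the first case the quadratic part of $f$ is invariant, and we are done.

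*Case (a).* The complexified module of quadratic forms on $\mathfrak s$ is the sum of four distinct irreducible modules, with the following highest weights.

| $\mathfrak s$ | $E_1$ | $E_2$ | $E_3$ | $E_4$ |
|---|---|---|---|---|
| $\mathfrak{su}(n)$ | $2e_1-2e_n$ | $e_1+e_2-e_{n-1}-e_n$ | $e_1-e_n$ | $0$ |
| $\mathfrak{so}(n)$ | $2e_1+2e_2$ | $e_1+e_2+e_3+e_4$ | $2e_1$ | $0$ |
| $\mathfrak{sp}(n)$ | $4e_1$ | $2e_1+2e_2$ | $e_1+e_2$ | $0$ |

The real forms in $E_3\oplus E_4$ are the forms $\operatorname{Re}\operatorname{tr}(AY^2)$, and $A$ is determined by the form. The quadratic parts of elements of $I(O)$ form a submodule, so it suffices to exclude $E_1$ and $E_2$.

Let $\mathfrak p^+\subset\mathfrak s^{\mathbb C}$ be the eigenspace of $\operatorname{ad}X$ for one of its two nonzero eigenvalues. For $U\in\mathfrak p^+$ we have $e^{\operatorname{ad}U}X=X+[U,X]$. Thus $X+\mathfrak p^+$ lies in the complexified orbit, and the quadratic part of $f$ vanishes on $\mathfrak p^+$.

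In the three cases, $\mathfrak p^+$ is a space of rectangular matrices with both sides $\ge2$, of skew matrices of size $\ge5$, or of symmetric matrices of size $\ge2$. An extreme weight vector of $E_1$ restricts to the square of a matrix entry. One of $E_2$ restricts to a $2\times2$ minor or, in the skew case, to a $4\times4$ Pfaffian. Neither vanishes on $\mathfrak p^+$.

*Case (b).* Since $O=-O$, the polynomial $f$ has no linear part. A quadratic form on $\Lambda^2\mathbb R^n$ is the sum of a 4-form and an algebraic curvature tensor. Here the curvature tensor has constant sectional curvature, so it is a multiple of $|Y|^2$.

*Case (c).* Subtract the value of $f$ on $O$, and homogenize using $\operatorname{tr}\hat Y=1$. This gives a quadratic form on Hermitian matrices. It can be written as $\operatorname{tr}(S(\hat Y\otimes\hat Y))$, where $S$ is Hermitian and commutes with the flip of the two tensor factors. The form vanishes on all $vv^*$ exactly when $\langle S(v\otimes v),v\otimes v\rangle=0$ for all $v$. By polarization, this means that $S$ vanishes on symmetric tensors. ∎

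**Proof of Theorem 2.** Constant length means that $Q(Y_0+\dots+Y_r)$ is constant on $O_0\times\dots\times O_r$. Taking a difference in each of two variables gives $Q(Y_i-Y_i',Y_j-Y_j')=0$ for $i\ne j$. Averaging over $Y_1,\dots,Y_r$ shows that $Q$ is constant on $O_0$. So conditions 1 and 2 are necessary.

When they hold, the function equals a constant plus $\sum_{i\ge1}Q(X_0+Y_i)$. Proposition 4 finishes the proof. ∎

For an orthogonal projection $R$, the next lemma is the moment map argument of [WPX], which is based on [GP].

**Lemma 5.** *Let $\langle RY,Y\rangle$ be the quadratic part of an element of $I(O)$, where $R\neq0$ is symmetric and semidefinite. Suppose $\mathfrak r=\operatorname{im}R$ is a subalgebra and $R$ commutes with $\operatorname{ad}\mathfrak r$. Then $\mathfrak r$ is semisimple, and its group is transitive on $O$.*

*Proof.* Outside cases (a)–(c), $R$ is scalar and $\mathfrak r=\mathfrak s$. So let $O$ be an irreducible Hermitian symmetric space. Then $H^2(O;\mathbb R)$ is spanned by the Kirillov form $\Omega$. The complex structure $J$ on $\mathfrak p=T_YO=[\mathfrak s,Y]$ is a multiple of $\operatorname{ad}Y$.

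Write the polynomial as $\langle RY,Y\rangle+2\langle\zeta,Y\rangle$ and put $W=RY+\zeta$. Constancy gives $[W,Y]=0$ on $O$. Differentiating in the direction $U\in\mathfrak p$ gives $[Y,RU]=[W,U]$. So the compression of $R$ to $\mathfrak p$ is $(\operatorname{ad}Y)^{-1}\operatorname{ad}W$, which commutes with $J$.

Since $R$ is semidefinite, the kernel of this compression is $\mathfrak p\cap\mathfrak r^\perp$. This subspace is therefore $J$-invariant. The orthogonal complement of $[\mathfrak r,Y]$ in $\mathfrak p$ is $J(\mathfrak p\cap\mathfrak r^\perp)$. Hence
$$\mathfrak p=[\mathfrak r,Y]\oplus(\mathfrak p\cap\mathfrak r^\perp),$$
and all $\mathfrak r$-orbits are complex, so symplectic. A central element of $\mathfrak r$ gives a null vector of $\Omega$ on each orbit. It thus acts trivially on $O$ and is zero. So $\mathfrak r$ is semisimple and its orbits are compact.

Let $\mu:O\to\mathfrak r$ be the orthogonal projection. The splitting above gives $d\mu(\mathfrak p)=[\mathfrak r,\mu(Y)]$. Hence invariant polynomials are constant on $\mu(O)$, and $\mu(O)$ is a single adjoint orbit $O'$ of $\mathfrak r$.

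The pullback of the Kirillov form of $O'$ agrees with $\Omega$ on the $\mathfrak r$-orbits. Its class is therefore a nonzero multiple of $[\Omega]$. Taking the top power gives $\dim O'\ge\dim O$. So the $\mathfrak r$-orbits in $O$ are open. ∎

## 3. Proof of Theorem 1

Clearly (2) implies (1). We prove (2), assuming either (1) or that $M$ is normal homogeneous.

### 3.1. Set-up

Let $\mathfrak g'=\mathfrak h'\oplus\mathfrak m$ be a naturally reductive presentation. Invariant distributions are parallel for the canonical connection, which differs from the Levi-Civita connection by $\frac12[\cdot,\cdot]_{\mathfrak m}$. Hence the invariant distribution defined by $\mathfrak m_1\subset\mathfrak m$ is parallel if and only if
$$[\mathfrak m,\mathfrak m_1]_{\mathfrak m}\subset\mathfrak m_1.\tag{2}$$
If $\mathfrak m_1$ is tangent to a de Rham factor, the subalgebra $\mathfrak h'\oplus\mathfrak m_1$ shows that this factor is naturally reductive. It is normal if $M$ is.

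Killing fields split along the de Rham decomposition. The functions $|X|^2$ and $\operatorname{Ric}(X,X)$ are constant exactly when they are constant on each factor. If the Ricci tensor is parallel, each factor is Einstein, so condition (1) of the theorem holds.

On a Euclidean factor $X$ is parallel. On a symmetric factor of noncompact type $X=0$, by Bochner's identity $\operatorname{Ric}(X,X)=|\nabla X|^2$ for Killing fields of constant length. We may therefore assume that $M$ is irreducible, and compact if it is symmetric.

Let $G=\operatorname{Isom}_0(M)$, with compact isotropy group $H$. We choose a complement $\mathfrak m$ as follows.

* If $M$ is symmetric, let $\mathfrak g=\mathfrak h\oplus\mathfrak m$ be the Cartan decomposition.
* Otherwise the canonical connection is unique [OR, Theorem 2.1], so $G$ preserves it. The given $\mathfrak m$ is then $\operatorname{Ad}(H)$-invariant, and $\mathfrak g=\mathfrak h\oplus\mathfrak m$ is naturally reductive.

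By Kostant's theorem ([K]; see [DZ, Chapter 1]), the ideal $\bar{\mathfrak g}=\mathfrak m+[\mathfrak m,\mathfrak m]$ carries a unique invariant nondegenerate symmetric form $b$ that equals the metric on $\mathfrak m$ and satisfies $b(\mathfrak m,\mathfrak h\cap\bar{\mathfrak g})=0$. By uniqueness it is $\operatorname{Ad}(G)$-invariant. It is positive definite if $M$ is normal or compact symmetric. Two cases remain:

* **(N)** $b$ is positive definite.
* **(R)** $M$ is not symmetric and $\operatorname{Ric}(X,X)$ is constant.

Define the equivariant map $C:\mathfrak g^*\to\bar{\mathfrak g}$ by $b(C\xi,\cdot)=\xi|_{\bar{\mathfrak g}}$. It maps the annihilator of $\mathfrak h$ into $\mathfrak m$, and
$$Y_{\mathfrak m}=C(Q(Y,\cdot))\qquad(Y\in\mathfrak g).\tag{3}$$

### 3.2. A formula for the Ricci curvature

When $\operatorname{ad}Z$ acts on a subquotient $V$ of $\mathfrak g$, put $\|Z\|_V^2=-\operatorname{tr}_V(\operatorname{ad}Z)^2$. This is nonnegative for $Z\in\mathfrak h$. Define an invariant quadratic form on $\mathfrak h$ by
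$$\rho(Z)=\|Z\|^2_{\mathfrak m}-\|Z\|^2_{\mathfrak h}.$$

**Lemma 6.** *If $Y\in\mathfrak g$ has constant length, then $[Y,Y_{\mathfrak h}]=0$ and*
$$4\operatorname{Ric}_o(Y,Y)=\|Y\|_{\mathfrak g}^2+\rho(Y_{\mathfrak h}).$$

*Proof.* Constant length gives $Q(Y,[Y,\cdot])=0$. By (3) and equivariance, $[Y,Y_{\mathfrak m}]=0$. So $[Y,Y_{\mathfrak h}]=0$, and the same holds on the whole adjoint orbit of $Y$.

Put $a=\operatorname{ad}Y$ and $z=\operatorname{ad}Y_{\mathfrak h}$. Differentiating $[Y,Y_{\mathfrak h}]=0$ in the direction $[V,Y]$ gives $zaV=a((aV)_{\mathfrak h})$. In block form with respect to $\mathfrak h\oplus\mathfrak m$, this yields $z_{\mathfrak m}a_{\mathfrak{mm}}=a_{\mathfrak{mh}}a_{\mathfrak{hm}}$. Also $a_{\mathfrak{hh}}=z_{\mathfrak h}$. Therefore
$$\operatorname{tr}a^2=\operatorname{tr}a_{\mathfrak{mm}}^2+2\operatorname{tr}(z_{\mathfrak m}a_{\mathfrak{mm}})+\operatorname{tr}z_{\mathfrak h}^2 .$$
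At $o$ we have $\nabla_UY=[Y_{\mathfrak h},U]+\frac12[Y_{\mathfrak m},U]_{\mathfrak m}=\frac12(a_{\mathfrak{mm}}+z_{\mathfrak m})U$. Bochner's identity now gives
$$4\operatorname{Ric}_o(Y,Y)=-\operatorname{tr}(a_{\mathfrak{mm}}+z_{\mathfrak m})^2=-\operatorname{tr}a^2-\operatorname{tr}z_{\mathfrak m}^2+\operatorname{tr}z_{\mathfrak h}^2 .\qquad∎$$

Thus in case (R) the function $\rho(Y_{\mathfrak h})$ is constant on $\operatorname{Ad}(G)X$.

### 3.3. Reduction to one simple ideal

Decompose $X=X_0+\dots+X_r$ as in the introduction. An isometry group with an open orbit is transitive, so it suffices to prove $[\mathfrak h,X]=[\mathfrak g,X]$.

First consider $X_0$. The operator $\operatorname{ad}X_0$ on $\bar{\mathfrak g}$ is $b$-skew and has square zero. Its image is thus $b$-null and meets $\mathfrak m$ trivially. Taking orthogonal complements, its kernel and $\mathfrak h\cap\bar{\mathfrak g}$ together span $\bar{\mathfrak g}$. Hence $[\mathfrak h,X_0]=[\mathfrak g,X_0]$.

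Next let $\mathfrak l_i=\{Y_{\mathfrak h}:Y\in\mathfrak s_i\}$, which is an ideal of $\mathfrak h$. Apply $[Y,Y_{\mathfrak h}]=0$ to $Y=X-X_i+Y'$ with $Y'\in O_i$. Its components give $[X_j,Y_{\mathfrak h}]=0$ for all $j\neq i$, including $j=0$. Since $O_i$ affinely spans $\mathfrak s_i$, we get $[\mathfrak l_i,X_j]=0$ for $j\ne i$.

It therefore suffices to prove the following for each $i\ge1$:

> **(T)** The projection of $\mathfrak l_i$ to $\mathfrak s_i$ acts transitively on $O_i$.

Indeed, $[\mathfrak h,X]$ then contains each $[\mathfrak s_i,X_i]=[\mathfrak l_i,X]$, and it projects onto $[\mathfrak g,X_0]$.

### 3.4. The operator $\tau$

Fix $i$ and drop it from the notation. Give $\mathfrak s$ the inner product $\langle Y,Y\rangle=\|Y\|_{\mathfrak s}^2$. Let $\operatorname{pr}:\mathfrak g\to\mathfrak s$ be the projection, and define
$$\mathfrak k=\operatorname{pr}\mathfrak h,\qquad \varphi:\mathfrak s\to\mathfrak l,\quad\varphi Y=Y_{\mathfrak h},\qquad \tau=-\operatorname{pr}\circ\varphi .$$
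The operator $\tau$ commutes with $\operatorname{ad}\mathfrak k$ and equals $-1$ on $\mathfrak h\cap\mathfrak s$. Its image is the ideal $\operatorname{pr}\mathfrak l$ of $\mathfrak k$.

By Schur's lemma, $C$ restricts to a scalar $\gamma$ on $\mathfrak s^*\cong\mathfrak s$, and $\operatorname{pr}\circ C$ vanishes on the annihilator of $\mathfrak s$. So (3) gives
$$\langle\tau Y,Y'\rangle=\gamma Q(Y,Y')-\langle Y,Y'\rangle .\tag{4}$$
Thus $\tau$ is symmetric, and $\langle\tau Y,Y\rangle$ is the quadratic part of an element of $I(O)$. By Lemma 5, **(T) holds whenever $\tau$ is nonzero and semidefinite.**

This covers $\gamma\le0$, so let $\gamma>0$. If $Y\in\mathfrak s$ is orthogonal to $\mathfrak k$, then the functional $\langle Y,\operatorname{pr}(\cdot)\rangle$ annihilates $\mathfrak h$. Hence $\gamma Y\in\mathfrak m$. So $\varphi$ and $\tau$ vanish on $\mathfrak k^\perp$.

We need four facts.

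**(F1)** *If $\mathfrak l$ acts trivially on $\mathfrak g/(\mathfrak s+\mathfrak h)$, then the group of $\mathfrak s$ is transitive on $M$.*

For $U\in\mathfrak m$ and $Y\in\mathfrak s$ we then have $[U,Y_{\mathfrak m}]=[U,Y]-[U,\varphi Y]\in\mathfrak s+\mathfrak h$. By (2), the orbits of $\mathfrak s$ form a parallel foliation. As $M$ is irreducible, there is only one orbit.

**(F2)** *$\varphi\neq0$.*

Otherwise $\mathfrak s\subset\mathfrak m$. By (F1) and (4), $M$ is then a group with a bi-invariant metric, hence symmetric. In that case we chose $\mathfrak m$ with $[\mathfrak m,\mathfrak m]\subset\mathfrak h$, which contradicts $\mathfrak s\subset\mathfrak m$.

**(F3)** *The kernel of $\operatorname{pr}|_{\mathfrak l}$ is central in $\mathfrak h$. Consequently $\tau$ and $\varphi$ have the same kernel on $[\mathfrak k,\mathfrak k]$.*

The ideal $\ker(\operatorname{pr}|_{\mathfrak h})$ commutes with $\mathfrak s$, hence with $\mathfrak l=\varphi(\mathfrak s)$. Its intersection with $\mathfrak l$ is thus an abelian ideal of the compact algebra $\mathfrak h$, and so is central. The second statement follows because $\varphi([\mathfrak k,\mathfrak k])$ has no trivial $\mathfrak h$-submodule.

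**(F4)** *For $Z\in\mathfrak l$ and $W=\operatorname{pr}Z$,*
$$\rho(Z)=\|W\|^2_{\mathfrak s/\mathfrak k}-\|W\|^2_{\mathfrak h\cap\mathfrak s}+\|Z\|^2_{\mathfrak g/(\mathfrak s+\mathfrak h)} .\tag{5}$$

The module $\mathfrak m\cong\mathfrak g/\mathfrak h$ has the submodule $\mathfrak s/(\mathfrak h\cap\mathfrak s)$, with quotient $\mathfrak g/(\mathfrak s+\mathfrak h)$. Also $\|Z\|_{\mathfrak h}^2=\|W\|^2_{\mathfrak k}$, because $Z$ commutes with $\ker(\operatorname{pr}|_{\mathfrak h})$. Together these give (5).

### 3.5. Case (N)

Since $\gamma>0$, we have $\mathfrak s\subset\bar{\mathfrak g}$ and $\gamma b=\langle\cdot,\cdot\rangle$ on $\mathfrak s$. So (4) reads $\langle\tau Y,Y\rangle=-\gamma\,b(\varphi Y,\varphi Y)$. By (F2), $\tau$ is nonzero and semidefinite. This proves (T).

### 3.6. Case (R)

If $\mathfrak k=\mathfrak s$, then $\tau$ is a scalar. It is nonzero by (F2) and (F3), so (T) holds. Assume $\mathfrak k\ne\mathfrak s$. Then $\mathfrak k$ acts faithfully on $\mathfrak s/\mathfrak k$, because $\mathfrak s$ is simple.

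Define a symmetric operator $R$ on $\mathfrak s$ by $\langle RY,Y\rangle=\rho(\varphi Y)$. It commutes with $\operatorname{ad}\mathfrak k$ and vanishes on $\mathfrak k^\perp$, so its image is an ideal of $\mathfrak k$. By Lemma 6, $\langle RY,Y\rangle$ is the quadratic part of an element of $I(O)$.

The centre and the simple ideals of $\mathfrak l$ are mutually $\rho$-orthogonal. On them $\rho$ has the following signs.

* On the centre $\rho>0$, since the isotropy representation is faithful.
* A simple ideal not contained in $\mathfrak s$ commutes with $\mathfrak h\cap\mathfrak s$. On it $\rho>0$, by (F3) and (5).
* On a simple ideal $\mathfrak h_1\subset\mathfrak s$ we have $\rho(Z)=(1-2c)\langle Z,Z\rangle$. Here $c=c(\mathfrak h_1)$ is defined by $\|Z\|^2_{\mathfrak h_1}=c\|Z\|^2_{\mathfrak s}$.

Suppose that all ideals of the last kind have $c\le\frac12$. Then $R\ge0$.

If $R\neq0$, Lemma 5 shows that $\operatorname{im}R$ is a semisimple ideal of $\mathfrak k$ that is transitive on $O$. The map $\varphi$ is injective on this ideal. By (F3) so is $\tau$, and the ideal lies in $\operatorname{im}\tau$. This gives (T).

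If $R=0$, then $\mathfrak l=\mathfrak h\cap\mathfrak s$ and $-\tau$ is the orthogonal projection onto it. Again (T) holds.

The next lemma deals with the only remaining possibility, and so completes the proof of Theorem 1.

## 4. Isotropy ideals with $c>\frac12$

**Lemma 7.** *In the situation of §3.6, suppose that $\mathfrak h\cap\mathfrak s$ has a simple ideal $\mathfrak h_1$ with $c>\frac12$. Then $\tau$ is semidefinite.*

*Proof.* Suppose $\tau$ is indefinite. It is not scalar, so $O$ is of type (a), (b) or (c). On $\mathfrak h_1$ we have $\tau=-1$ and $R=(2c-1)\tau$.

Let $Y$ lie in an ideal of $\mathfrak k$ on which $\tau=t>0$. Then $Y$ commutes with $\mathfrak h\cap\mathfrak s$, so (5) gives
$$\langle RY,Y\rangle\ge t^2\|Y\|^2_{\mathfrak s/\mathfrak k}.\tag{6}$$
Equality holds only if $\varphi Y$ acts trivially on $\mathfrak g/(\mathfrak s+\mathfrak h)$.

In each case below we reach a contradiction, either directly or by showing that $M$ is a round sphere, which is excluded in case (R).

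**Type (a), with $\mathfrak s=\mathfrak{so}(n)$ or $\mathfrak{sp}(n)$.** By Proposition 4, $\tau Y=AY+YA$, where $A$ is self-adjoint, not scalar, and commutes with $\mathfrak k$. The blocks between distinct eigenspaces of $A$ lie in $\mathfrak k^\perp$. So any two distinct eigenvalues of $A$ sum to zero. Since $-1$ is an eigenvalue of $\tau$, we get $A=\frac12\operatorname{diag}(-I_p,I_q)$.

It follows that $\mathfrak k=\operatorname{im}\tau$ is the sum of the two diagonal blocks. Both are nonzero, and $\mathfrak h_1$ is an ideal of the first. The operator $R$ also has the form $Y\mapsto A'Y+YA'$, commutes with $\mathfrak k$, and vanishes on $\mathfrak k^\perp$. Hence $R=(2c-1)\tau$ on all of $\mathfrak s$.

Put $\delta=-2$ for $\mathfrak{so}(n)$ and $\delta=1$ for $\mathfrak{sp}(n)$. Then $c=\frac{p+\delta}{n+\delta}$. On the second block, $\|Y\|^2_{\mathfrak s/\mathfrak k}=\frac p{n+\delta}\langle Y,Y\rangle$. So (6) says $p-q+\delta\ge p$.

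This forces $\mathfrak s=\mathfrak{sp}(n)$ and $q=1$, with equality in (6). Then $\mathfrak l$ acts trivially on $\mathfrak g/(\mathfrak s+\mathfrak h)$, and $Sp(n)$ is transitive by (F1). By (4), $Q(Y)$ is proportional to $|Ye_n|^2$. So $M$ is a round sphere.

**Type (b).** Here $\langle\tau Y,Y\rangle=\kappa|Y|^2+\omega(Y\wedge Y)$.

Suppose $\kappa=0$. Then all the 2-forms $\omega(u,v,\cdot,\cdot)$ lie in $\mathfrak k$, and so annihilate $\omega$. A 4-form on Euclidean space with this property is a linear combination of volume forms of mutually orthogonal 4-planes [Na, Pa]. So $\operatorname{im}\tau$ is a sum of standard copies of $\mathfrak{so}(4)$. This gives $c=\frac2{n-2}<\frac12$, a contradiction.

Suppose $\kappa\ne0$. Then no nonzero $u\wedge v$ is orthogonal to $\mathfrak k$, so the group of $\mathfrak k$ is transitive on $S^{n-1}$. The algebra $\mathfrak k$ is not simple, since $\tau$ is indefinite. By the classification of transitive actions on spheres [B, 7.13], $\mathfrak k$ is $\mathfrak u(m)$, $\mathfrak{sp}(m)\oplus\mathfrak u(1)$ or $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$.

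In $\mathfrak{so}(4m)$ with $m\ge2$, the ideals $\mathfrak{sp}(m)$ and $\mathfrak{sp}(1)$ have $c=\frac{m+1}{4m-2}$ and $c=\frac1{m(2m-1)}$. Both are at most $\frac12$. Hence $\mathfrak k=\mathfrak u(m)$ with $m\ge4$, $\mathfrak h_1=\mathfrak{su}(m)$, and $c=\frac m{2m-2}$.

Take a unit decomposable bivector with Kähler angle $\theta$. Its component in $\mathfrak u(m)$ has squared norm $\frac12(1+\cos^2\theta)$. Its component in the centre has squared norm $\frac1m\cos^2\theta$. The forms of $\tau$ and $R$ are constant on such bivectors. This forces $\tau=t:=\frac{m-2}2$ on the centre, and $R=(2c-1)\tau=\frac{\tau}{m-1}$.

Now (6), applied to the centre, gives $(m-1)(m-2)\le2$. This is false for $m\geq4$.

**Types (a) and (c), with $\mathfrak s=\mathfrak{su}(n)$.** An orbit of type (c) also satisfies a quadratic equation, so every quadratic part of type (a) is also one of type (c). We may thus describe both $\tau$ and $R$ as in (c).

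Identify $\mathfrak u(n)$ with the Hermitian matrices. There is a $\mathfrak k$-invariant operator $S$, vanishing on symmetric tensors, such that $\tau Y$ is the traceless part of $\tilde\tau Y$. Here $\tilde\tau$ is defined on all Hermitian matrices by $\operatorname{tr}(\tilde\tau(Y)Y')=\operatorname{tr}(S(Y\otimes Y'))$. Since $S(v\otimes v)=0$,
$$\tilde\tau(vv^*)\,v=0\qquad\text{for all }v.\tag{7}$$
Let $\tilde{\mathfrak k}$ be the span of $\mathfrak k$, $I$ and $\tilde\tau I$. The last two commute with $\mathfrak k$, so $\tilde{\mathfrak k}$ is a subalgebra having $\mathfrak h_1$ as an ideal. It contains $\operatorname{im}\tilde\tau$, so $S\in\tilde{\mathfrak k}\otimes\tilde{\mathfrak k}$.

*Step 1: the shape of $\mathfrak h_1$.* Choose a $\tilde{\mathfrak k}$-irreducible subspace $V_1\subset\mathbb C^n$ on which $\mathfrak h_1$ acts nontrivially. Put $V_2=V_1^\perp$, $p=\dim V_1$ and $q=\dim V_2$.

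As an $\mathfrak h_1$-module, $V_1$ consists of $m$ copies of an irreducible module of some dimension $d$. Comparing the Killing forms of $\mathfrak h_1\subset\mathfrak{su}(d)$ and of $\mathfrak{su}(n)$ gives $c\le\frac d{nm}$. As $c>\frac12$, we get $m=1$ and $p>q$. The same argument shows that $\mathfrak h_1$ acts trivially on $V_2$. Thus
$$\tilde{\mathfrak k}\subset\mathfrak h_1\oplus\mathbb RI_{V_1}\oplus\mathfrak u(V_2).\tag{8}$$

The operator $S$ preserves $V_1\otimes V_2$ and takes values in skew tensors. So it vanishes on $V_1\otimes V_2$, and likewise on $V_2\otimes V_1$. For unit vectors $e\in V_1$ and $w\in V_2$, it follows that $\tilde\tau(ee^*)$ vanishes on $V_2$ and $\tilde\tau(ww^*)$ vanishes on $V_1$.

Since $\tilde\tau=-1$ on $\mathfrak h_1$, we get
$$\tilde\tau(ee^*)=-\mu(e)+\beta I_{V_1},$$
where $\mu(e)$ is the orthogonal projection of $ee^*$ to $\mathfrak h_1$. The number $\beta=\frac1p\langle\tilde\tau(I_{V_1})e,e\rangle$ does not depend on $e$, by Schur's lemma. By (7), $\operatorname{tr}\mu(e)^2=\beta$.

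Lemma 5 now shows that $\mathfrak h_1$ is transitive on the projective space of $V_1$. Then $\mathfrak h_1\oplus\mathfrak u(1)$ is transitive on the unit sphere of $V_1$. So $\mathfrak h_1=\mathfrak{su}(p)$, or $\mathfrak h_1=\mathfrak{sp}(p/2)$ with $p\ge4$. Also $q\ge1$, since otherwise $\mathfrak k=\mathfrak h_1$ and $\tau$ is semidefinite.

*Step 2: a test vector.* Put $Y=ee^*-ww^*$, $Z=\varphi Y$ and $W=\operatorname{pr}Z$. Modulo scalars, $W=-\tilde\tau(ee^*)+\tilde\tau(ww^*)$.

The projectors onto lines in $\operatorname{span}(e,w)$ form a round 2-sphere in a translate of the corresponding $\mathfrak{su}(2)$. So on this $\mathfrak{su}(2)$ the form of $R$ is a multiple of the squared norm. Its off-diagonal elements lie in $\mathfrak k^\perp$, so the multiple is zero. Thus $\rho(Z)=0$.

By (5) and (8),
$$0=\rho(Z)\ \ge\ D:=\|W\|_{\mathfrak s}^2-2\|W\|^2_{\mathfrak h_1}-2\|W\|^2_{\mathfrak{su}(q)} .\tag{9}$$
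To evaluate $D$ we use $\|W\|^2_{\mathfrak s}=2\sum_{j<l}(w_j-w_l)^2$, where the $w_j$ are the eigenvalues of $W$.

*Step 3: $\mathfrak h_1=\mathfrak{sp}(p/2)$.* Here $c=\frac{p+2}{2n}$, so $q=1$, and $\tilde\tau(ww^*)=0$ by (7). The matrix $\mu(e)$ has eigenvalues $\frac12,-\frac12,0,\dots,0$, and $\beta=\frac12$. Modulo scalars, $W$ has eigenvalues $(\frac12,-\frac12,0,\dots,0;\frac12)$. Hence
$$D=\frac{3p+2}2-(p+2)=\frac{p-2}2>0,$$
contradicting (9).

*Step 4: $\mathfrak h_1=\mathfrak{su}(p)$.* Now $\tilde\tau(ee^*)=I_{V_1}-ee^*$. By (7), the eigenvalues of $W$ modulo scalars are $(0,-1,\dots,-1;\,0,y_2,\dots,y_q)$. Therefore
$$\frac D2=(p-1)\sum_{j\ge2}(1+y_j)^2-\sum_{2\le j<l}(y_j-y_l)^2\ \ge\ (p-q)\sum_{j\ge2}(1+y_j)^2 .$$
Since $p>q$, all $y_j$ equal $-1$ and equality holds in (9). Thus $\tilde\tau(ww^*)=ww^*-I_{V_2}$ for every unit $w\in V_2$. So $\tau=+1$ on $\mathfrak{su}(q)$.

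Hence $\mathfrak h\cap\mathfrak s$ is orthogonal to $\mathfrak{su}(q)$, and $\|W\|^2_{\mathfrak h\cap\mathfrak s}=\|W\|^2_{\mathfrak h_1}$. This improves (9) to $0\ge D+\|W\|^2_{\mathfrak{su}(q)}$, which forces $q=1$.

Equality in (9) also shows that $Z$ acts trivially on $\mathfrak g/(\mathfrak s+\mathfrak h)$. The same then holds for $\mathfrak l=\mathfrak h_1+\mathbb RZ$. By (F1), $SU(n)$ is transitive on $M$.

Finally, for any traceless Hermitian $U$, let $U_1$ be its $V_1$-block. By (4), $Q(U)$ is proportional to
$$\operatorname{tr}U^2-\operatorname{tr}U_1^2+(\operatorname{tr}U_1)^2=2|Uw|^2 .$$
So $M$ is a round sphere. This proves Lemma 7 and Theorem 1. ∎

## 5. Proof of Theorem 3

View $S^3$ as the unit quaternions. On $S^3\times S^3$, with points $(x,y)$, write
$$x^{-1}dx=\sigma_1i+\sigma_2j+\sigma_3k,\qquad y^{-1}dy=\eta_1i+\eta_2j+\eta_3k .$$
For $0\le\varepsilon<\frac12$ define the left-invariant metric
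$$g_\varepsilon=(\sigma_1-\varepsilon\eta_1)^2+\sigma_2^2+\sigma_3^2+(1-4\varepsilon^2)\eta_1^2+\eta_2^2+\eta_3^2 .$$
The metric $g_0$ is the product of unit spheres. Each $g_\varepsilon$ is invariant under $G=S^3\times S^3\times T^2$, where $T^2$ acts by right multiplication by pairs of unit complex numbers.

**Natural reductivity.** The dual metrics of $g_\varepsilon$ and $g_0$ differ by a quadratic expression, with constant coefficients, in the two Killing fields generating $T^2$. So the dual metric of $g_\varepsilon$ is induced by an invariant symmetric tensor $C:\mathfrak g^*\to\mathfrak g$.

Let $\mathfrak m$ be the image under $C$ of the annihilator of $\mathfrak h$. It is an invariant complement to $\mathfrak h$. For $U=C\xi\in\mathfrak m$ and $V\in\mathfrak m$, invariance of $C$ gives $\langle[V,U]_{\mathfrak m},U\rangle=\xi([V,C\xi])=0$. So $g_\varepsilon$ is naturally reductive.

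**Curvature.** The Berger metric $\frac43\sigma_1^2+\sigma_2^2+\sigma_3^2$ has sectional curvature in $[0,\frac43]$. Take its product with the unit sphere and with the line $(\mathbb R,(4-16\varepsilon^2)ds^2)$. Divide by the free isometric action
$$(x,y,s)\mapsto(xe^{iu},ye^{4\varepsilon iu},s+u),\qquad u\in\mathbb R,$$
whose generator has squared length $\frac{16}3$. On the section $s=0$, the $(\sigma_1,\eta_1)$-part of the quotient metric is
$$\tfrac43\sigma_1^2+\eta_1^2-\tfrac3{16}\left(\tfrac43\sigma_1+4\varepsilon\eta_1\right)^2=(\sigma_1-\varepsilon\eta_1)^2+(1-4\varepsilon^2)\eta_1^2 .$$
The other terms are unchanged, so the quotient metric is $g_\varepsilon$. It has nonnegative curvature by O'Neill's formula.

**The fields.** For $\lambda\in\mathbb R$ consider the isometric flow
$$\Phi_t(x,y)=(e^{i\lambda t}xe^{i\varepsilon t},\ ye^{it}).$$
In the left-invariant frame its generator is $(\lambda x^{-1}ix+\varepsilon i,\ i)$. This has constant squared length $\lambda^2+1-4\varepsilon^2$, so it can be rescaled to a unit field.

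Write $x=z_1+z_2j$ with $z_1,z_2\in\mathbb C$. The flow multiplies $z_1$ by $e^{i(\lambda+\varepsilon)t}$ and $z_2$ by $e^{i(\lambda-\varepsilon)t}$. It fixes $y$ only when $t\in2\pi\mathbb Z$.

*Question 1.* Take $\varepsilon=-\lambda=\frac1{2N}$ with $N\ge2$. Orbits with $z_2=0$ have period $2\pi$. All other orbits have period $2\pi N$.

*Question 2.* Take $\varepsilon=-\lambda$ irrational. Orbits with $z_2=0$ are closed, and no others are. Here and in the previous case, $\varepsilon$ can be arbitrarily small.

*Question 3.* Take $\varepsilon=\frac{N+1}{4N}$ and $\lambda=\frac{3-N}{4N}$, with $N\ge3$ odd. Then $\lambda+\varepsilon=\frac1N$ and $\lambda-\varepsilon=-\frac{(N-1)/2}{N}$. Both fractions are in lowest terms, so every orbit has period $2\pi N$. The circle action is therefore free.

As $N\to\infty$, the metrics converge to $g_{1/4}$, and $\Phi_{2\pi}$ converges to $(x,y)\mapsto(i^{-1}xi,y)$. This limit fixes $(1,1)$ and moves $(j,1)$. Hence $\Phi_{2\pi}$ is not a CW translation for large $N$. ∎

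**Remark.** Question 1 also has a negative answer for a simple transitive group. On $\mathfrak{su}(4)$ take $Q(Y)=-\operatorname{tr}(AY^2)$ with $A=\operatorname{diag}(1,1,\frac12,-\frac14)$. This form is positive on off-diagonal matrices. By Cauchy–Schwarz it is semidefinite on diagonal ones, with kernel spanned by $i\operatorname{diag}(1,1,2,-4)$. So it defines an invariant metric on the simply connected space $SU(4)/\{\operatorname{diag}(z,z,z^2,z^{-4})\}$.

The field $X=i\operatorname{diag}(1,1,-1,-1)$ has constant length by Theorem 2, and all its orbits are closed. However, the noncentral element $\exp(2\pi X/3)$ fixes the base point.
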